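\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}{Question}
\newtheorem{result}{Theorem}
\newtheorem*{resultone}{Theorem 1}
\newtheorem*{resulttwo}{Theorem 2}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\rf}{\mathrm{Rf}}
\newcommand{\ideal}[1]{\langle #1\rangle}

\title{Separability in Hall's groups through $3\times 3$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vandeputte's theorem that a finitely generated
$3$-step solvable group can be conjugacy separable and have solvable word
problem while its conjugacy problem is unsolvable. Our group is a central
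quotient of a group of triangular matrices, and one identity between matrix
entries replaces the study of centralisers. The only outside fact used is the
existence of a recursively enumerable set that is not recursive.

A second quotient gives a short proof of Vandeputte's theorem on intermediate
residual finiteness growth, and lowers the upper bound from
$\exp(n^{1/2+\epsilon})$ to $\exp(C\log^3 n)$.
\end{abstract}

\section{Introduction}
Hall \cite{Hall} found a finitely generated solvable group whose centre is free
abelian of infinite rank. Vandeputte \cite{V} used its central quotients to
settle several questions on separability. This article reproves the principal
results by direct calculation in a matrix version of Hall's group.

A group is \textbf{conjugacy separable} if elements that are conjugate in all of
its finite quotients are conjugate in the group itself. A finitely presented
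group with this property has solvable conjugacy problem \cite{Mostowski}.
Minasyan \cite{Minasyan} asked whether a solvable word problem can take the
place of the finite presentation. It cannot, by Theorem 1 of \cite{V}, which is
our main subject.

\begin{result}
Some finitely generated, recursively presented, torsion-free, $3$-step solvable
group is conjugacy separable, has solvable word problem, and has unsolvable
conjugacy problem.
\end{result}

Darbinyan and Rauzy \cite{DR} answered the question independently, with a
different family of groups. The comparisons below are with \cite{V}, the closest
work; we have not made a step-by-step comparison with \cite{DR}.

From \cite{V} we take the idea of storing an integer sequence in a cyclic
centre, of letting its terms depend on a valuation of the index, and of deducing
conjugacy separability from periodicity modulo every integer. In \cite{V} that
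deduction passes through two infinite quotients. It needs the centralisers in
$\ZZ\wr(\ZZ/n\ZZ)$, commutator calculations for their generators, and the
conjugacy separability of $\ZZ\wr\ZZ$ \cite{Rem} and of virtually nilpotent
groups \cite{Formanek}. We go straight to explicit finite quotients and compute
no centralisers. This is possible because a $2\times2$ minor of $g-1$ is
invariant under conjugation, so that the conjugator can be eliminated from the
equations. The encoding is also simpler: the terms of our sequence are the
factorials of the members of a recursively enumerable set, and a single formula
gives both periodicity and undecidability.

Related ideas occur in the work of Rauzy \cite{Rauzy}, who exploits a subset of
$\ZZ$ that is profinitely closed but not effectively so, and of Bodart
\cite{Bodart}, who makes it undecidable whether $g$ is conjugate to a central
translate of $g$ in an extension of a lamplighter group.

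The other main construction of \cite{V} concerns the \textbf{residual finiteness
growth} of Bou-Rabee \cite{BouRabee}. For a group $G$ with finite generating set
$S$, let $\rf_{G,S}(n)$ be the least $N$ such that each non-trivial element of
length at most $n$ survives in a quotient of order at most $N$. Theorem 4 of
\cite{V} provides a group for which this function eventually exceeds every
polynomial but stays below $\exp(n^{1/2+\epsilon})$. Our matrices give a
stronger statement.

\begin{result}
There are a finitely generated, recursively presented, $3$-step solvable group
$G$ and constants $C_1,C_2>0$ such that, for all large $n$,
\[
\exp(C_1\log^2n)\leq\rf_{G,S}(n)\leq\exp(C_2\log^3n).
\]
\end{result}

As in \cite{V}, the lower bound comes from short central elements of large prime
order. Imposing the relations in the basis $(x-1)^j$ removes the need for
compositional roots of $\exp$ and interlaced sequences of primes. Our groups have
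three generators, where those of \cite{V} have two. We do not revisit the
results of \cite{V} on conjugator length, conjugacy separability growth or
$\rf_{\ZZ\wr\ZZ}$.

Section~\ref{sec:prelim} contains one lemma on Laurent polynomials, and
Section~\ref{sec:hall} introduces the groups. Theorem 1 is proved in
Section~\ref{sec:cyclic}. Theorem 2 is proved in Section~\ref{sec:int}, which
does not use Section~\ref{sec:cyclic}.

\section{Preliminaries}\label{sec:prelim}
We write $[g,h]=ghg^{-1}h^{-1}$ and $\NN=\{0,1,2,\dots\}$. Throughout,
$R=\ZZ[x,x^{-1}]$, and $\ideal{f_1,\dots,f_k}$ is the ideal of $R$ generated by
the $f_i$. The \textbf{exponents} of a Laurent polynomial are the $i$ for which
$x^i$ has a non-zero coefficient.

The following lemma amounts to the conjugacy separability of $\ZZ^2\wr\ZZ$, an
easy case of \cite{Rem}. We include its proof.

\begin{lemma}\label{lem:shift}
Let $U,V\in R^2$ and $m\in\ZZ$. Suppose that for all $q\geq2$ and $n\geq1$ there
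is an $s\in\ZZ$ with $x^sU\equiv V$ modulo $\ideal{x^m-1,\,q,\,x^n-1}$. Then
there is an $s\in\ZZ$ with $x^sU\equiv V$ modulo $x^m-1$.
\end{lemma}
\begin{proof}
Take $q$ larger than the sum of the absolute values of all coefficients of $U$
and $V$. For any $s$ and $n$, the coefficients of $x^sU-V$ reduced modulo $x^n-1$
are smaller than $q$ in absolute value, so they vanish if they vanish modulo
$q$. For $m\neq0$ the choice $n=|m|$ now finishes the proof.

For $m=0$, let all exponents of $U$ and $V$ lie in $[-r,r]$ and take $n=6r+1$.
We obtain $x^sU\equiv V$ modulo $x^n-1$. We may assume $|s|\leq2r$: either $U=0$
and $s$ is irrelevant, or adding $s$ takes an exponent of $U$ to an exponent of
$V$ modulo $n$. The exponents of $x^sU-V$ then lie in $[-3r,3r]$. These integers
are distinct modulo $n$, so $x^sU=V$.
\end{proof}

\section{Hall's group as a matrix group}\label{sec:hall}
We use a standard variant of Hall's construction. Let $H$ be the group of
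matrices
\[
(u,v,z,m):=\begin{pmatrix}1&u&z\\0&x^m&v\\0&0&1\end{pmatrix},
\qquad u,v,z\in R,\quad m\in\ZZ,
\]
so that
\begin{equation}\label{eq:mult}
(u,v,z,m)(u',v',z',m')=(x^{m'}u+u',\ v+x^mv',\ z+z'+uv',\ m+m').
\end{equation}
The elements $c(z)=(0,0,z,0)$ are central. Put $a=(1,0,0,0)$, $b=(0,1,0,0)$ and
$t=(0,0,0,1)$. The set $S=\{a,b,t\}$ generates $H$, because
\[
t^{-i}at^i=(x^i,0,0,0),\qquad t^ibt^{-i}=(0,x^i,0,0),\qquad
[(u,0,0,0),(0,v,0,0)]=c(uv).
\]

\begin{definition}
For an additive subgroup $K\leq R$, let $G_K=H/c(K)$. For an ideal $I$ of $R$,
let $G_{K,I}$ be the image of $H$ in $\mathrm{GL}_3(R/I)$, divided by the image
of $c(K)$.
\end{definition}

Thus $G_{K,I}$ is the quotient of $G_K$ that records $u,v,x^m$ modulo $I$ and
$z$ modulo $K+I$. Its order is at most $|R/I|^4$, and $G_{K,0}=G_K$.

\begin{lemma}\label{lem:basic}
If $2-x-x^{-1}\notin K$, then $G_K$ is solvable of derived length $3$. If $R/K$
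is torsion-free, then so is $G_K$. If membership in $K$ is decidable, then $G_K$
has solvable word problem and is recursively presented.
\end{lemma}
\begin{proof}
The group $G_K$ has a normal series with factors $R/K$, $R^2$ and $\ZZ$, and
$[[t,a],[t,b]]=c(2-x-x^{-1})$. This gives the first two claims. To test a word,
multiply out the matrices and check whether the result lies in $c(K)$. The words
that pass form a recursive set of defining relators.
\end{proof}

\begin{lemma}\label{lem:conj}
The elements $g=(u,v,z,m)$ and $g'=(u',v',z',m)$ are conjugate in $G_{K,I}$ if
and only if there are $\alpha,\beta\in R$ and $s\in\ZZ$ such that
\begin{align}
(x^m-1)(\alpha,\beta)&\equiv x^s(u',v)-(u,v') &&\pmod{I},\label{eq:side}\\
z'-z&\equiv\alpha v-\beta u' &&\pmod{K+I}.\label{eq:corner}
\end{align}
\end{lemma}
\begin{proof}
Expand $(\alpha,\beta,\gamma,s)\,g=g'\,(\alpha,\beta,\gamma,s)$ using
\eqref{eq:mult}.
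\end{proof}

\section{Cyclic centre}\label{sec:cyclic}
In this section $d:\ZZ\to\ZZ$ is a sequence, $\lambda:R\to\ZZ$ is the additive
map with $\lambda(x^i)=d(i)$, and $K=\ker\lambda$. We first prove the analogue
for $G_K$ of the periodicity criterion in \cite{V}.

\begin{proposition}\label{prop:sep}
If $d$ is periodic modulo every positive integer, then $G_K$ is conjugacy
separable.
\end{proposition}
\begin{proof}
Let $g=(u,v,z,m)$ and $g'=(u',v',z',m')$ be conjugate in every finite quotient,
and so in $G_{K,I}$ for every $I=\ideal{q,x^n-1}$ with $q\geq 2$ and $n\geq1$.
The diagonal entries show that $m\equiv m'$ modulo every $n$, so $m=m'$. By
Lemma~\ref{lem:shift}, equation \eqref{eq:side} has a solution with $I=0$.
Conjugating $g$ by the corresponding element $(\alpha,\beta,0,s)$, we may assume
that $u=u'$ and $v=v'$. Put $k=\lambda(z'-z)$.

Given $q\geq2$, choose a period $n\geq1$ of $d$ modulo $q$, divisible by $m$ if
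$m\neq0$. Let $I=\ideal{q,x^{qn}-1}$, and note that
$\lambda(K+I)\subseteq q\ZZ$. Take $\alpha,\beta,s$ from Lemma~\ref{lem:conj}
and put $w=\alpha v-\beta u$. By \eqref{eq:corner},
\[
k\equiv\lambda(w)\pmod q.
\]

Suppose that $m=0$, and let $A=\lambda(uR+vR)\leq\ZZ$. We have shown that
$k\in A+q\ZZ$ for all $q\geq 2$. Hence $k\in A$: take $q\in A$ if $A\neq0$, and
$q>|k|$ otherwise. So \eqref{eq:corner} has a solution with $I=0$. Since
\eqref{eq:side} holds with $s=0$ for all $\alpha$ and $\beta$, the elements $g$
and $g'$ are conjugate in $G_K$.

Suppose that $m\neq0$. By \eqref{eq:side},
\begin{equation}\label{eq:key}
(x^m-1)w\equiv(x^s-1)uv-(x^s-1)vu=0\pmod I.
\end{equation}
Write $w\equiv\sum_{i=0}^{qn-1}w_ix^i$ modulo $I$. As $m\mid n$, equation
\eqref{eq:key} shows that the $w_i$ have period $n$ modulo $q$. So do the
$d(i)$, and therefore
\[
k\equiv\sum_{i=0}^{qn-1}w_i\,d(i)\equiv q\sum_{i=0}^{n-1}w_i\,d(i)\equiv0\pmod q.
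\]
Since $q$ was arbitrary, $k=0$. Thus $g=g'$ in $G_K$.
\end{proof}

Equation \eqref{eq:key} is the identity announced in the introduction. It
expresses the invariance of the minor $uv-(x^m-1)z$ of $g-1$.

\subsection{An unsolvable conjugacy problem}
Let $E$ be a recursively enumerable, non-recursive set of positive integers, and
let $h:\NN\to E$ be a computable bijection. We may assume that $1\in E$ and
$h(0)=1$. Define
\[
d(0)=0,\qquad d(2^jl)=h(j)!\quad\text{for $j\in\NN$ and odd $l\in\ZZ$}.
\]
Put $\mu(j)=\min\{h(j),h(j+1),\dots\}$. Since $h$ is injective, $\mu(j)$ tends
to infinity.

\begin{lemma}\label{lem:ideal}
For every $j\in\NN$ we have $\lambda\big((x^{2^j}-1)R\big)=\mu(j)!\,\ZZ$. In
particular, $d$ has period $2^j$ modulo $q$ as soon as $\mu(j)\geq q$.
\end{lemma}
\begin{proof}
The left side is generated by the differences $d(i+2^j)-d(i)$. These vanish
unless $2^j\mid i$. As $d(0)=0$, the remaining differences generate the same
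group as the values $d(i)$ with $2^j\mid i$. The non-zero such values are
$h(j)!,h(j+1)!,\dots$, and the least of them divides the others.
\end{proof}

\begin{proposition}\label{prop:undec}
For this sequence $d$, the group $G_K$ has unsolvable conjugacy problem.
\end{proposition}
\begin{proof}
Let $k\geq1$. Since $\lambda(x)=1$, Lemmas~\ref{lem:conj} and~\ref{lem:ideal}
show that
\[
(x^{2^j}-1,\,0,\,0,\,0)\qquad\text{and}\qquad(x^{2^j}-1,\,0,\,k!\,x,\,0)
\]
are conjugate in $G_K$ exactly when $\mu(j)!$ divides $k!$, that is, when
$\mu(j)\leq k$. With an algorithm for conjugacy we could try $j=0,1,2,\dots$
until we reach one with $\mu(j)>k$. Then $k\in E$ if and only if $k$ is among
$h(0),\dots,h(j-1)$. This would make $E$ recursive.
\end{proof}

The map $\lambda$ is computable, $R/K\cong\ZZ$, and $\lambda(2-x-x^{-1})=-2$, so
all parts of Lemma~\ref{lem:basic} apply. Conjugacy separability follows from
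Lemma~\ref{lem:ideal} and Proposition~\ref{prop:sep}. Together with
Proposition~\ref{prop:undec}, this proves the main theorem.

\begin{resultone}
The group $G_K$ is $3$-generated, recursively presented, torsion-free, $3$-step
solvable and conjugacy separable. Its word problem is solvable and its conjugacy
problem is not.
\end{resultone}

\section{Intermediate growth}\label{sec:int}
We now choose a different $K$. For $j\in\NN$, let $p_j$ be the least prime
larger than $2^{j^2}$, and let $q_j=2^jp_j$. Bertrand's postulate gives
$p_j\leq2^{j^2+1}$, so $q_j\leq2^{(j+1)^2}$. Put $y=x-1$ and
\[
K=\bigoplus_{j\in\NN}\ZZ\,q_jy^j,\qquad G=G_K.
\]
Membership in $K$ is decidable and $K\subseteq\ZZ[x]$. By Lemma~\ref{lem:basic},
$G$ is recursively presented and $3$-step solvable, with solvable word problem.

\begin{proposition}\label{prop:lower}
For $j\geq1$ we have $\rf_{G,S}(32^j)>2^{j^2}$.
\end{proposition}
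\begin{proof}
The polynomial $2^jy^j$ is a sum of $4^j$ terms $\pm x^i$ with $0\leq i\leq j$,
and $c(x^i)=[a,t^ibt^{-i}]$. So $c(2^jy^j)$ has length at most
$(4j+4)4^j\leq32^j$. Its order in $G$ is the prime $p_j$, which must divide the
order of any finite quotient in which it survives.
\end{proof}

For the upper bound we need small ideals that avoid a given polynomial.

\begin{lemma}\label{lem:avoid}
Let $2n<2^e-1$, and let $f\in R\setminus2^eR$ have exponents in $[-n,n]$. There
is an ideal $J$ with $2^e\in J$, $f\notin J$ and $|R/J|\leq2^{e^2}$.
\end{lemma}
\begin{proof}
Write $f=2^if_0$ with $i<e$ and $f_0\notin2R$. Then $f_0$ has at most $2n$ roots
in $\FF_{2^e}^\times$, so $f_0(\xi)\neq0$ for some $\xi\in\FF_{2^e}^\times$. Let
$P\in\ZZ[x]$ be a monic lift of the minimal polynomial of $\xi$ over $\FF_2$,
and let $J=\ideal{2^e,P}$. As $P(0)$ is odd, $R/J$ is a free
$\ZZ/2^e\ZZ$-module of rank $\deg P\leq e$. Since $f_0(\xi)\neq0$, the image of
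$f_0$ in this module has an odd coordinate. Hence $2^if_0\notin J$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $n\geq5$ and let $e$ be minimal with $2^e>n^2$. Then
$\rf_{G,S}(n)\leq2^{4e^3}$.
\end{proposition}
\begin{proof}
Note that $2\leq e\leq n$ and $2n<2^e-1$. Let $g=(u,v,z,m)\in H$ be a product of
at most $n$ elements of $S\cup S^{-1}$, non-trivial in $G$. By \eqref{eq:mult},
multiplying on the right by a generator or its inverse does one of three things.
It adds $\pm1$ to $u$; or it adds $\pm x^m$ to $v$ and $\pm u$ to $z$; or it
multiplies $u$ and $x^m$ by $x^{\pm1}$. So $u$, $v$, $z$ and $x^m-1$ have
exponents in $[-n,n]$ and coefficients of absolute value at most $n^2<2^e$.

It suffices to find an ideal $I$ of index at most $2^{e^3}$ such that $g$
survives in $G_{K,I}$. If one of $u,v,x^m-1$ is non-zero,
Lemma~\ref{lem:avoid} provides one. Otherwise $g=c(z)$ with $z\notin K$, and we
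need $z\notin K+I$. As $x=1+y$ is invertible in $\ZZ[y]/y^e\ZZ[y]$, we have
\[
R=(\ZZ+\ZZ y+\dots+\ZZ y^{e-1})\oplus y^eR.
\]
Let $T$ be the projection onto the first summand, which consists of the
polynomials in $x$ of degree less than $e$.

Suppose that $z=Tz$. Then for some $j<e$ the coefficient of $y^j$ in $z$ is not
divisible by $q_j$. Take $I=\ideal{q_j,y^e}$, of index $q_j^e\leq2^{e^3}$. For
every $f\in K+I$, the coefficient of $y^j$ in $Tf$ is divisible by $q_j$. Hence
$z\notin K+I$.

Suppose that $z\neq Tz$. Then $z$ has an exponent outside $[0,e-1]$. The
corresponding coefficient is also a coefficient of $z-Tz$, so $z-Tz\notin2^eR$.
Apply Lemma~\ref{lem:avoid} to $z-Tz$ to obtain $J$, and take
$I=J\cap\ideal{2^e,y^e}$, of index at most $2^{2e^2}\leq2^{e^3}$. For $f\in K$
we have $f-Tf\in2^eR\subseteq J$, because $2^e\mid q_j$ for $j\geq e$. For
$f\in I$ we have $f\in J$ and $Tf\in2^eR\subseteq J$. Thus $f-Tf\in J$ for all
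$f\in K+I$, and again $z\notin K+I$.
\end{proof}

Take $j=\lfloor\log_{32}n\rfloor$ in Proposition~\ref{prop:lower}, and use
$e\leq2\log_2n+1$ in Proposition~\ref{prop:upper}. This gives the second theorem
with explicit bounds.

\begin{resulttwo}
The group $G$ is $3$-generated, recursively presented and $3$-step solvable, and
for $n\geq32$,
\[
2^{\lfloor\log_{32}n\rfloor^2}\leq\rf_{G,S}(n)\leq2^{4(2\log_2n+1)^3}.
\]
\end{resulttwo}

We have not tried to close the gap between the two bounds.

\begin{question}
What is the order of growth of $\log\rf_{G,S}(n)$ for this group?
\end{question}

\end{document}
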